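\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cV}{\mathcal{V}_{\alpha,\lambda}}
\newcommand{\cG}{\mathcal{G}_{\alpha,\lambda}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\title{\textbf{A short proof of the Sobolev regularity for\\
widely degenerate parabolic equations with Besov data}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
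\noindent We give a short proof of Ambrosio's theorem on the equation
\[
\partial_t u-\dv\Big((|Du|-\lambda)_+^{p-1}\frac{Du}{|Du|}\Big)=f,\qquad p>2,\ \lambda\ge0,
\]
which says that a nonlinear function $\cV(Du)$ of the gradient has square
integrable spatial derivatives when $f$ is locally in
$L^{p'}\big(B^{(p-2)/p}_{p',1}\big)$. The proof rests on one test field, for
which the quantity that the equation controls is also the quantity needed to
estimate the datum. It uses no parabolic regularity theory and, of Besov spaces,
only the definition. It also covers $p=2$, widens the range
$\alpha\ge\frac{p+1}{2(p-1)}$ to $\alpha\ge\frac1{2(p-1)}$, and gives a constant
depending only on $n$ and $p$.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain, and let $T>0$, $p\ge2$ and
$\lambda\ge0$. The subject of this paper is the equation
\begin{equation}\label{eq:pde}
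\partial_t u-\dv\Big((|Du|-\lambda)_+^{p-1}\frac{Du}{|Du|}\Big)=f
\qquad\text{in }\Omega_T=\Omega\times(0,T),
\end{equation}
which arises in models of gas filtration with a threshold pressure gradient (see
\cite{AmPa}). The flux vanishes wherever $|Du|\le\lambda$. For $\lambda>0$,
therefore, second derivatives of $u$ need not exist, and one differentiates
instead a function of $Du$ that vanishes on that set.

We first recall what is known. For $\lambda=0$ the natural function is $V(Du)$,
where $V(\xi)=|\xi|^{\frac{p-2}2}\xi$; see \cite{DMS}. For $\lambda>0$ and Sobolev
data it is $(|Du|-\lambda)_+^{p/2}Du/|Du|$; see \cite{BCS} for the stationary
problem and \cite{AmPa} for \eqref{eq:pde}. For the stationary $p$-Poisson
equation with $p>2$, Brasco and Santambrogio \cite{BS} identified $(p-2)/p$ as
the critical order of differentiability of the datum. Irving and Koch \cite{IK}
reached the space $B^{(p-2)/p}_{p',1}$, where $p'=p/(p-1)$. To treat such data
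when $\lambda>0$, Ambrosio, Grimaldi and Passarelli di Napoli \cite{AGP}
introduced functions of the form
\begin{equation}\label{eq:V}
\cV(\xi)=\cG\big((|\xi|-\lambda)_+\big)\frac{\xi}{|\xi|},\qquad
\cG(s)=\int_0^s\frac{\omega^{\frac{p-1+2\alpha}2}}{(\omega+\lambda)^{\frac{1+2\alpha}2}}\,d\omega,
\end{equation}
with $\cV(0)=0$. Note that $\mathcal V_{\alpha,0}=\frac2pV$ for every $\alpha$.
Ambrosio \cite[Theorem 1.1]{Amb} then proved the parabolic result, with
$\alpha\ge\frac{p+1}{2(p-1)}$ when $\lambda>0$. Our aim is a simpler proof of his
theorem, which we obtain in the following slightly stronger form. The notation is
explained in Sections \ref{sec:prelim} and \ref{sec:spaces}.

\begin{thm}\label{thm:main}
Let $n\ge2$, $p>2$, $\lambda\ge0$ and
$f\in L^{p'}_{loc}\big(0,T;B^{\frac{p-2}p}_{p',1,loc}(\Omega)\big)$. Suppose that
\begin{equation}\label{eq:alpha}
\alpha\ge0\quad\text{if }\lambda=0,\qquad\qquad
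\alpha\ge\frac1{2(p-1)}\quad\text{if }\lambda>0.
\end{equation}
Then every local weak solution $u$ of \eqref{eq:pde} satisfies
$\cV(Du)\in L^2_{loc}\big(0,T;W^{1,2}_{loc}(\Omega,\R^n)\big)$, and for every
cylinder $Q_R=Q_R(z_0)\Subset\Omega_T$,
\begin{equation}\label{eq:main}
\begin{split}
\int_{Q_{R/2}}|D\cV(Du)|^2\,dz\le{}&\frac C{R^2}\int_{Q_R}
\big[(|Du|-\lambda)_+^p+(|Du|-\lambda)_+^2\big]\,dz\\
&+C\,\|f\|^{p'}_{L^{p'}\big(t_0-R^2,t_0;B^{\frac{p-2}p}_{p',1}(B_R)\big)}
\end{split}
\end{equation}
with $C=C(n,p)$. If $\lambda=0$, then also
$Du\in L^p_{loc}\big(0,T;W^{\sigma,p}_{loc}(\Omega,\R^n)\big)$ for all
$\sigma\in(0,2/p)$.
\end{thm}

\begin{rem}
The estimate in \cite{Amb} is stated for $Q_r\subset Q_\rho\subset Q_R$, with a
constant that may depend on $R$ and $\alpha$. It follows from \eqref{eq:main},
because $Q_{r/2}\subset Q_{R/2}$ and, by H\"older's inequality, the first term on
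the right of \eqref{eq:main} is at most
$C(n,p,R)\rho^{-2}\big(\|Du\|_{L^p(Q_R)}^p+\|Du\|_{L^p(Q_R)}^2\big)$.
\end{rem}

We keep the outline of \cite{AGP,Amb}: approximate, test the differentiated
equation with a weighted gradient, and pass to the limit. The idea of estimating
the datum against a fractional norm of the test function is due to \cite{BS},
and its Besov form is that of \cite{AGP}. The simplification has three sources.

The first is the choice of the test field. With $\theta=(1-\lambda/|\xi|)_+$ we
take
\begin{equation}\label{eq:K}
K(\xi)=\theta^{p'}\xi ,\qquad K(0)=0.
\end{equation}
The exponent is chosen so that $|K|^{p-2}K$ is $\theta$ times the flux. As a
result, $|K|^{p-2}$ times the largest eigenvalue of the Jacobian of $K$ equals,
up to a factor between $1$ and $2$, the smallest eigenvalue of the Jacobian of
the flux. Testing with $K(Du)$ therefore controls $|K(Du)|^{p-2}|D[K(Du)]|^2$.
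This is exactly what the estimate of the datum requires, and it dominates
$|D\cV(Du)|^2$. A table of six eigenvalues (Lemma \ref{lem:key}) thus replaces the
term-by-term estimates of \cite[Proposition 4.6]{Amb}, and $\alpha$ enters only
through one comparison of exponents.

The second is that we approximate on a torus. There, translations show in a few
lines that the approximate solutions are regular enough, whereas \cite{Amb}
appeals to the regularity theory of \cite{DMS}. One further test gives their
convergence, with no separate energy estimate and no two-point inequality for
$\cV$.

The third is that the bound for the datum comes directly from the definition of
the Besov norm (Lemma \ref{lem:dual}). The extension, duality and differentiation
theorems used in \cite{Amb} are not needed. Apart from textbook facts on Sobolev
functions and convolutions, the only result we quote is the existence theorem
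for monotone evolution equations.

The closest recent work is the preprint of Kim \cite{Kim} on the stationary
equation, which determines how far the third Besov index of the datum can be
raised. Kim tests with fields $\theta^\gamma\xi$, for
$\gamma=\frac{p+1}{p-1}$ and $\gamma=2p'$. Like us, and unlike \cite{AGP,Amb}, he
keeps the non-negative term produced by differentiating the weight. He takes the
approximation and comparison results from \cite{AGP}.

Our argument needs no separate treatment of $\lambda=0$ or of $p=2$. In the
latter case it gives the following result, which for $\lambda>0$ was proved in
\cite[Theorem 1.3]{Amb} with $\alpha\ge\frac32$.

\begin{thm}\label{thm:two}
Let $n\ge2$, $p=2$, $\lambda\ge0$ and $f\in L^2_{loc}(\Omega_T)$, and assume
\eqref{eq:alpha}. Then every local weak solution $u$ of \eqref{eq:pde} satisfies
$\cV(Du)\in L^2_{loc}\big(0,T;W^{1,2}_{loc}(\Omega,\R^n)\big)$, and
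\eqref{eq:main} holds with $\|f\|^2_{L^2(Q_R)}$ in place of the Besov term.
\end{thm}

As in \cite[Theorem 1.5]{Amb}, a result on the time derivative follows.

\begin{thm}\label{thm:time}
In Theorem \ref{thm:main}, let $\lambda=0$ and denote by $\mathcal E$ the
right-hand side of \eqref{eq:main}. Then $\partial_tu\in L^{p'}_{loc}(\Omega_T)$
and
\[
\|\partial_tu\|_{L^{p'}(Q_{R/2})}\le
C(n,p)\,\|Du\|_{L^p(Q_R)}^{\frac{p-2}2}\,\mathcal E^{\frac12}+\|f\|_{L^{p'}(Q_R)}.
\]
\end{thm}

\subsection{Plan of the paper}

Section \ref{sec:prelim} contains the notation and the pointwise inequalities,
and Section \ref{sec:spaces} the facts on function spaces. The approximate
solutions are built and estimated in Section \ref{sec:reg}. Theorems
\ref{thm:main} and \ref{thm:two} are proved in Section \ref{sec:proofs}, and
Theorem \ref{thm:time} in Section \ref{sec:time}.

\section{Preliminaries}\label{sec:prelim}

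\subsection{Notation and essential definitions}

From now on $p\ge2$ and \eqref{eq:alpha} holds. Constants $C$ depend only on $n$
and $p$ unless we say otherwise. We write $z=(x,t)$, $z_0=(x_0,t_0)$,
$B_R=B_R(x_0)$ and $Q_R(z_0)=B_R\times(t_0-R^2,t_0)$. The operators $D$ and $\dv$
act in $x$, and $\tau_hw(x)=w(x+h)-w(x)$ for $h\in\R^n$. For a vector field $w$,
the rows of $Dw$ are the gradients $Dw_j$, and the divergence of a matrix field
is taken row by row. Vectors and matrices carry the Euclidean product
$\langle\cdot,\cdot\rangle$. For $\gamma>0$ we set
\[
H_\gamma(\xi)=(|\xi|-\lambda)_+^\gamma\frac{\xi}{|\xi|},\qquad H_\gamma(0)=0.
\]

\begin{defn}
A \emph{local weak solution} of \eqref{eq:pde} is a function
$u\in C^0(0,T;L^2(\Omega))\cap L^p_{loc}(0,T;W^{1,p}_{loc}(\Omega))$ such that
$\partial_tu-\dv H_{p-1}(Du)=f$ in the sense of distributions in $\Omega_T$.
\end{defn}

Each of the maps $F=H_{p-1},\,K,\,\cV$ is locally Lipschitz, of class $C^1$ on
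$\{|\xi|>\lambda\}$, and zero elsewhere. We denote its Jacobian by $F'$ and put
$F'(\xi)=0$ for $|\xi|\le\lambda$. For bounded $w\in W^{1,2}$ the chain rule
$D[F(w)]=F'(w)Dw$ then holds a.e., since the gradient of $F(w)$ vanishes a.e.\ on
$\{F(w)=0\}$. The field $K$ is the gradient of
\[
\Psi(\xi)=\int_0^{|\xi|}\Big(1-\frac\lambda s\Big)_+^{p'}s\,ds,
\]
and since $p'>1$,
\begin{equation}\label{eq:Psi}
|K(\xi)|\le(|\xi|-\lambda)_+,\qquad 0\le\Psi(\xi)\le\tfrac12(|\xi|-\lambda)_+^2 .
\end{equation}

\subsection{Algebraic inequalities}

The first lemma is standard; compare \cite[Lemma 4.1]{BCS}.

\begin{lem}
For all $\xi,\eta\in\R^n$,
\begin{align}
|\xi-\eta|^p&\le2^p\,|V(\xi)-V(\eta)|^2,\label{eq:Vineq}\\
|H_1(\xi)-H_1(\eta)|^p&\le2^{p-1}\langle H_{p-1}(\xi)-H_{p-1}(\eta),\xi-\eta\rangle.
\label{eq:mono}
\end{align}
\end{lem}

\begin{proof}
For $q\ge2$ and $a,b\in\R^n$, since $\max\{|a|,|b|\}\ge\frac12|a-b|$,
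\begin{align*}
\langle|a|^{q-2}a-|b|^{q-2}b,a-b\rangle
&=\tfrac12(|a|^{q-2}+|b|^{q-2})|a-b|^2
+\tfrac12(|a|^{q-2}-|b|^{q-2})(|a|^2-|b|^2)\\
&\ge2^{1-q}|a-b|^q.
\end{align*}
The case $q=\frac{p+2}2$ gives \eqref{eq:Vineq}. For \eqref{eq:mono} take $q=p$,
$a=H_1(\xi)$ and $b=H_1(\eta)$, so that $H_{p-1}(\xi)=|a|^{p-2}a$ and
$H_{p-1}(\eta)=|b|^{p-2}b$. We have
$\langle a,\xi-a\rangle=\lambda|a|\ge\langle a,\eta-b\rangle$, and likewise with
the roles exchanged. Hence replacing $a-b$ by $\xi-\eta$ in the scalar product
above does not decrease it.
\end{proof}

The next lemma is the heart of the proof. In its application, $\xi$ is the
gradient and $M$ the Hessian of an approximate solution.

\begin{lem}\label{lem:key}
Let $\xi,y\in\R^n$, $M\in\R^{n\times n}$ and $\eps\ge0$. Evaluating all maps at
$\xi$, put
\[
P=(|\xi|-\lambda)_+,\qquad\cA=H_{p-1}'+\eps I,\qquad e=\langle M\cA,K'M\rangle .
\]
Then
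\begin{gather}
|\cV'M|^2\le|K|^{p-2}|K'M|^2\le2e,\label{eq:key1}\\
\langle M\cA,K\otimes y\rangle^2\le e\,\big((p-1)P^p+\eps P^2\big)|y|^2.\label{eq:key2}
\end{gather}
\end{lem}

\begin{proof}
All terms vanish if $|\xi|\le\lambda$. So let $|\xi|>\lambda$, and recall that
$\theta=P/|\xi|\in(0,1]$. The Jacobian of a map $\phi(|\xi|)\xi/|\xi|$ is
symmetric, with eigenvalue $\phi'(|\xi|)$ along $\xi$ and $\phi(|\xi|)/|\xi|$ on
$\xi^\perp$. With $k=\theta+p'(1-\theta)\in[1,2]$, this gives
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cc}
 &\text{along }\xi&\text{on }\xi^\perp\\\hline
H_{p-1}'&(p-1)P^{p-2}&\theta P^{p-2}\\
K'&k\,\theta^{p'-1}&\theta^{p'}\\
\cV'&\theta^{\alpha+\frac12}P^{\frac{p-2}2}&\ \le\theta^{\alpha+\frac32}P^{\frac{p-2}2}
\end{array}
\]
In the last entry we used $\cG(P)\le P\,\cG'(P)$, which holds because $\cG'$ is
non-decreasing. Moreover $|K|=\theta^{p'-1}P$ and $(p'-1)(p-1)=1$, so that
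\begin{equation}\label{eq:match}
|K|^{p-2}\theta^{p'-1}=\theta P^{p-2}.
\end{equation}

Take an orthonormal basis $\nu_1=\xi/|\xi|,\nu_2,\dots,\nu_n$, and let
$m_j=M^{\top}\nu_j$. Let $\kappa_j$ and $\mu_j$ be the eigenvalues of $K'$ and
$\cV'$ along $\nu_j$. By \eqref{eq:match}, $|K|^{p-2}\kappa_j\le2\theta P^{p-2}$
for every $j$. Since $\cA\ge\theta P^{p-2}I$,
\[
e=\sum_j\kappa_j\langle\cA m_j,m_j\rangle
\ge\frac12|K|^{p-2}\sum_j\kappa_j^2|m_j|^2=\frac12|K|^{p-2}|K'M|^2.
\]
By \eqref{eq:alpha}, either $2\alpha+1\ge p'$ or $\theta=1$. Using
\eqref{eq:match} again,
\[
\mu_1^2\le\theta^{p'}P^{p-2}\le|K|^{p-2}\kappa_1^2,\qquad
\mu_j^2\le\theta^{p'+2}P^{p-2}=|K|^{p-2}\kappa_j^2\quad(j\ge2).
\]
Multiplying by $|m_j|^2$ and summing completes the proof of \eqref{eq:key1}.
Finally, by the Cauchy--Schwarz inequality for $\cA$,
\[
\langle M\cA,K\otimes y\rangle^2=|K|^2\langle\cA m_1,y\rangle^2
\le\frac{|K|^2}{\kappa_1}\,e\,\langle\cA y,y\rangle .
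\]
Since $|K|^2/\kappa_1\le P^2$ and $\cA\le((p-1)P^{p-2}+\eps)I$, this gives
\eqref{eq:key2}.
\end{proof}

\section{Functional spaces}\label{sec:spaces}

We use the same Besov norms as \cite{Amb}; see \cite[Section 2.3.1]{Tri}. Fix a
smooth dyadic partition of unity $\{\varphi_j\}_{j\ge0}$ on $\R^n$, with
$\varphi_j$ supported in $\{|\xi|\le2^{j+1}\}$. For a tempered distribution $f$
put $f_j=(\varphi_j\hat f)^\vee$, so that $f=\sum_jf_j$, and
\[
\|f\|_{B^s_{q,1}(\R^n)}=\sum_{j\ge0}2^{js}\|f_j\|_{L^q(\R^n)} .
\]
On a domain, the norm of $f$ is the infimum of the norms of its extensions to
$\R^n$. The hypothesis on $f$ in Theorem \ref{thm:main} means that
$f\in L^{p'}\big(I;B^{(p-2)/p}_{p',1}(\Omega')\big)$ whenever
$\Omega'\times I\Subset\Omega_T$. In particular $f\in L^{p'}_{loc}(\Omega_T)$. The
space $L^p_{loc}(0,T;W^{\sigma,p}_{loc})$ is defined likewise, with the Gagliardo
seminorm. To treat $p>2$ and $p=2$ together, we write, for a ball $B$,
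\[
Y(B)=B^{\frac{p-2}p}_{p',1}(B)\ \text{ if }p>2,\qquad Y(B)=L^2(B)\ \text{ if }p=2 .
\]
For $\Phi:\R^n\to\R^n$ we set
\[
N(\Phi)=\sup_{h\ne0}|h|^{-2/p}\|\tau_h\Phi\|_{L^p(\R^n)} .
\]
If $\Phi\in W^{1,2}(\R^n,\R^n)$ is bounded, then \eqref{eq:Vineq} and the
inequality $\|\tau_hU\|_{L^2}\le|h|\,\|DU\|_{L^2}$, applied to $U=V(\Phi)$, give
\begin{equation}\label{eq:N}
N(\Phi)^p\le2^p\|D[V(\Phi)]\|_{L^2}^2\le C\int_{\R^n}|\Phi|^{p-2}|D\Phi|^2\,dx .
\end{equation}

\begin{lem}\label{lem:dual}
If $f\in Y(B)$ and $\Phi\in C_0^\infty(B,\R^n)$, then
$\big|\int_Bf\dv\Phi\,dx\big|\le C\,\|f\|_{Y(B)}\,N(\Phi)$.
\end{lem}

\begin{proof}
For $p=2$ this is the Cauchy--Schwarz inequality, as
$\|\partial_i\Phi\|_{L^2}\le N(\Phi)$. Let $p>2$ and extend $f$ to an element of
$B^{(p-2)/p}_{p',1}(\R^n)$. Fix a Schwartz function $\omega$ whose Fourier
transform equals that of the Dirac mass on $\{|\xi|\le2\}$, and put
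$\omega_j=2^{jn}\omega(2^j\cdot)$. Then $Df_j=D\omega_j*f_j$ and
$\int D\omega_j=0$. Hence
\begin{align*}
\Big|\int f_j\dv\Phi\,dx\Big|
&=\Big|\iint f_j(x)\,\langle D\omega_j(h),\tau_h\Phi(x)\rangle\,dx\,dh\Big|\\
&\le\|f_j\|_{L^{p'}}N(\Phi)\int|h|^{\frac2p}|D\omega_j(h)|\,dh
=C\,2^{j\frac{p-2}p}\|f_j\|_{L^{p'}}N(\Phi).
\end{align*}
Sum over $j$ and take the infimum over all extensions.
\end{proof}

We shall also need two classical tools. The first is the existence theorem for
monotone evolution equations, which goes back to \cite[Chapter 2]{Lions}; see
\cite[Theorem 30.A]{Zei}.

\begin{thm}\label{thm:lions}
Let $X$ be a separable reflexive Banach space, densely and continuously embedded
in a Hilbert space $\mathcal H$. Let $\mathcal L:X\to X'$ be monotone and
hemicontinuous, with
\[
\|\mathcal Lw\|_{X'}\le c_1(1+\|w\|_X^{p-1}),\qquad
\langle\mathcal Lw,w\rangle\ge c_2\|w\|_X^p-c_3
\]
for some positive $c_1,c_2,c_3$. Then for every $g\in L^{p'}(0,T;X')$ there is
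$w\in L^p(0,T;X)\cap C^0([0,T];\mathcal H)$ such that
$\partial_tw+\mathcal Lw=g$ and $w(0)=0$.
\end{thm}

The second is the usual rule for testing a parabolic equation. Let $\T$ be a flat
$n$-dimensional torus and $\T_T=\T\times(0,T)$. Suppose that $q\ge2$ and that
$w\in L^q(0,T;W^{1,q}(\T))$, possibly vector-valued, solves
$\partial_tw=\dv F+b$ with $F,b\in L^{q'}(\T_T)$. If $\psi$ has a Lipschitz
gradient $\psi'$ and $\eta\in C_0^\infty(\T_T)$, then
\begin{equation}\label{eq:test}
-\int_{\T_T}\psi(w)\,\partial_t\eta\,dz+\int_{\T_T}\langle F,D[\eta\psi'(w)]\rangle\,dz
=\int_{\T_T}\langle b,\eta\psi'(w)\rangle\,dz .
\end{equation}
Indeed, this holds for the mollifications of $w$, $F$ and $b$. It passes to the
limit because those of $F$ and $b$ converge strongly in $L^{q'}$, while the test
functions converge weakly in $L^q(0,T;W^{1,q})$. If moreover
$w\in C^0([0,T];L^2)$ and $\psi(w(0))=0$, we may let $\eta$ tend to the indicator
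function of $\T\times(0,t)$. The first term then becomes
$\int_\T\psi(w(t))\,dx$. We call this \emph{testing with $\psi'(w)$}.

\section{The regularization}\label{sec:reg}

Let $u$ and $f$ be as in Theorem \ref{thm:main} or Theorem \ref{thm:two}. Fix
$Q_R=Q_R(z_0)\Subset\Omega_T$ and write
$\|f\|_R=\|f\|_{L^{p'}(t_0-R^2,t_0;Y(B_R))}$.

We first move the equation to a torus. Identify the opposite faces of a cube
that contains $\overline\Omega$ in its interior, and call the result $\T$. Choose
$\chi\in C_0^\infty(\Omega_T)$ with $\chi=1$ on $Q_R$. Let $m(t)$ be the mean of
$(\chi u)(\cdot,t)$ over $\T$, and put $v=\chi u-m$. By the product rule,
\begin{equation}\label{eq:v}
\partial_tv-\dv H_{p-1}(Dv)=g:=b+\dv F\qquad\text{in }\T_T,
\end{equation}
where
\[
b=\chi f+u\,\partial_t\chi-\langle H_{p-1}(Du),D\chi\rangle-m',\qquad
F=\chi H_{p-1}(Du)-H_{p-1}(Dv).
\]
Averaging \eqref{eq:v} over $\T$ shows that $m'$ is the mean of the other three
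terms of $b$. Hence $b,F\in L^{p'}(\T_T)$, and $g$ has zero spatial mean. The
functions $v$, $b$ and $F$ vanish for $t$ near $0$ and $T$, and
\begin{equation}\label{eq:inside}
Dv=Du\quad\text{and}\quad g=f-m'(t)\qquad\text{in }Q_R .
\end{equation}

Let $g_\eps=b_\eps+\dv F_\eps$ be the space-time mollification of $g$, extended by
zero in time, with a non-negative even kernel supported in the ball of radius
$\eps$. Put $a_\eps(\xi)=H_{p-1}(\xi)+\eps\xi$, and let $u_\eps$ solve
\begin{equation}\label{eq:approx}
\partial_tu_\eps-\dv a_\eps(Du_\eps)=g_\eps\quad\text{in }\T_T,\qquad u_\eps(\cdot,0)=0 .
\end{equation}
It is provided by Theorem \ref{thm:lions}, with $X$ and $\mathcal H$ the
subspaces of $W^{1,p}(\T)$ and $L^2(\T)$ of functions with zero mean.
Monotonicity follows from \eqref{eq:mono}, and coercivity from
$\langle a_\eps(\xi),\xi\rangle\ge2^{1-p}|\xi|^p-\lambda^p$ and Poincar\'e's
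inequality. Since $g_\eps$ has zero spatial mean, \eqref{eq:approx} holds in the
sense of distributions.

\begin{lem}\label{lem:reg}
For each $\eps>0$ we have $Du_\eps\in L^\infty(\T_T)$ and $D^2u_\eps\in L^2(\T_T)$.
\end{lem}

\begin{proof}
Let $L=\sup|Dg_\eps|$ and $h\in\R^n$. The difference $d=\tau_hu_\eps$ vanishes at
$t=0$ and satisfies
\[
\partial_td-\dv\tau_h[a_\eps(Du_\eps)]=\tau_hg_\eps,\qquad
\langle\tau_h[a_\eps(Du_\eps)],Dd\rangle\ge\eps|Dd|^2,\qquad|\tau_hg_\eps|\le L|h| .
\]
Testing the equation for $d-L|h|t$ with $(d-L|h|t)_+$ gives
$\int_\T(d-L|h|t)_+^2\,dx\le0$ for every $t$. Thus $d\le LT|h|$. As $h$ is
arbitrary, $|d|\le LT|h|$ and $|Du_\eps|\le LT$. Testing with $d$ now gives
$\eps\int_{\T_T}|\tau_hDu_\eps|^2\,dz\le L^2T\,|\T_T|\,|h|^2$, whence
$D^2u_\eps\in L^2(\T_T)$.
\end{proof}

\subsection{Uniform a priori estimates}

\begin{prop}[Comparison]\label{prop:comp}
As $\eps\to0$, $H_1(Du_\eps)\to H_1(Dv)$ in $L^p(\T_T)$.
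\end{prop}

\begin{proof}
Let $d=u_\eps-v$ and $\delta_\eps=\|H_1(Du_\eps)-H_1(Dv)\|_{L^p(\T_T)}$. Subtract
\eqref{eq:v} from \eqref{eq:approx} and test with $d$. We use \eqref{eq:mono} and
drop the non-negative terms $\frac12\|d(T)\|_{L^2}^2$ and $\eps\|Dd\|_{L^2}^2$,
obtaining
\[
2^{1-p}\delta_\eps^p\le\int_{\T_T}\big[(b_\eps-b)\,d-\langle F_\eps-F+\eps Dv,Dd\rangle\big]\,dz
\le o(1)\,\|Dd\|_{L^p(\T_T)} .
\]
The last step is by H\"older's and Poincar\'e's inequalities, as $d$ has zero
spatial mean and $p'\le p$. Since $|\xi-H_1(\xi)|\le\lambda$, we have
$\|Dd\|_{L^p}\le\delta_\eps+2\lambda|\T_T|^{1/p}$. Hence $\delta_\eps\to0$.
\end{proof}

\begin{prop}[Uniform Sobolev estimate]\label{prop:sob}
Let $\zeta\in C_0^\infty(Q_R)$ with $0\le\zeta\le1$, let
$0<\eps<\operatorname{dist}(\operatorname{supp}\zeta,\partial Q_R)$, and put
\[
P_\eps=(|Du_\eps|-\lambda)_+,\qquad
J=\int_{Q_R}\big[(P_\eps^p+\eps P_\eps^2)|D\zeta|^2+P_\eps^2(\partial_t\zeta)_+\big]\,dz .
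\]
Then
\[
\int_{Q_R}\zeta^2|D\cV(Du_\eps)|^2\,dz\le C\big(J+\|f\|_R^{p'}\big).
\]
\end{prop}

\begin{proof}
Write $w=Du_\eps$, and let $\cA$ and $e$ be as in Lemma \ref{lem:key} with
$\xi=w$ and $M=Dw$. By Lemma \ref{lem:reg}, $\cA$ is bounded and
$E:=\int\zeta^2e\,dz$ is finite. Differentiating \eqref{eq:approx} and using the
symmetry of $Dw$, we get
\[
\partial_tw=\dv(Dw\,\cA)+Dg_\eps .
\]
The field $K=\Psi'$ is Lipschitz, as its eigenvalues lie in $[0,2]$. So we may
apply \eqref{eq:test} with $q=2$, $\psi=\Psi$ and $\eta=\zeta^2$. With
$\Phi=\zeta^2K(w)$, it reads
\[
E=\int\Psi(w)\,\partial_t(\zeta^2)\,dz
-2\int\zeta\,\langle Dw\,\cA,K(w)\otimes D\zeta\rangle\,dz
+\int\langle Dg_\eps,\Phi\rangle\,dz .
\]
By \eqref{eq:Psi}, the first term on the right is at most $J$. By
\eqref{eq:key2} and Young's inequality, the second is at most $\frac12E+CJ$.
Therefore
\begin{equation}\label{eq:E}
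E\le CJ+2\int\langle Dg_\eps,\Phi\rangle\,dz .
\end{equation}

To bound the last term, combine \eqref{eq:N}, \eqref{eq:Psi} and
\eqref{eq:key1}:
\[
\int N(\Phi(\cdot,t))^p\,dt
\le C\int\big[\zeta^2|K(w)|^{p-2}|D[K(w)]|^2+|K(w)|^p|D\zeta|^2\big]\,dz
\le C(E+J).
\]
By Minkowski's inequality and the translation invariance of $N$, the same bound
holds for the mollification $\Phi_\eps$, which belongs to
$C_0^\infty(Q_R,\R^n)$. Now move the mollifier from $g$ to $\Phi$ and use
\eqref{eq:inside}. The term $m'(t)$ drops out, because
$\int\dv\Phi_\eps\,dx=0$. Lemma \ref{lem:dual} and H\"older's inequality in time
then give
\[
\int\langle Dg_\eps,\Phi\rangle\,dz=-\int_{Q_R}f\dv\Phi_\eps\,dz
\le C\|f\|_R\,(E+J)^{\frac1p}\le\tfrac14(E+J)+C\|f\|_R^{p'} .
\]
Inserting this in \eqref{eq:E} yields $E\le C(J+\|f\|_R^{p'})$. Finally,
$|D\cV(w)|^2\le2e$ by \eqref{eq:key1}.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:two}}\label{sec:proofs}

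\begin{proof}[Proof of both theorems]
By \eqref{eq:V}, $\cV(\xi)$ is a continuous function of $H_1(\xi)$, bounded by
$|H_1(\xi)|^{p/2}$. Proposition \ref{prop:comp} and \eqref{eq:inside} therefore
give
\[
\cV(Du_\eps)\to\cV(Du)\ \text{ in }L^2(Q_R),\qquad
P_\eps\to(|Du|-\lambda)_+\ \text{ in }L^p(Q_R).
\]
For $t_1\in(t_0-R^2/4,t_0)$, choose $\zeta$ in Proposition \ref{prop:sob} equal
to $1$ on $Q'=B_{R/2}\times(t_0-R^2/4,t_1)$, with $|D\zeta|\le C/R$ and
$\partial_t\zeta\le C/R^2$. The constants do not depend on $t_1$, since no lower
bound on $\partial_t\zeta$ is required. Let $\eps\to0$. By weak compactness and
lower semicontinuity, $D\cV(Du)$ exists in $L^2(Q')$ and
\[
\int_{Q'}|D\cV(Du)|^2\,dz\le\frac C{R^2}\int_{Q_R}
\big[(|Du|-\lambda)_+^p+(|Du|-\lambda)_+^2\big]\,dz+C\|f\|_R^{p'} .
\]
Letting $t_1\uparrow t_0$ gives \eqref{eq:main} and its version for $p=2$. The
open cylinders $Q_{R/2}(z_0)$ with $Q_R(z_0)\Subset\Omega_T$ cover $\Omega_T$, so
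$\cV(Du)\in L^2_{loc}(0,T;W^{1,2}_{loc}(\Omega,\R^n))$.

It remains to prove the last assertion of Theorem \ref{thm:main}. Let
$\lambda=0$, $0<\sigma<2/p$ and $\Omega'\times I\Subset\Omega_T$. Take
$\eta\in C_0^\infty(\Omega)$ equal to $1$ on $\Omega'$. We have just shown that
$U=\eta V(Du)$ belongs to $L^2(I;W^{1,2}(\R^n,\R^n))$. By \eqref{eq:Vineq},
\[
\int_I\int_{\Omega'}\int_{\Omega'}\frac{|Du(x,t)-Du(y,t)|^p}{|x-y|^{n+\sigma p}}\,dx\,dy\,dt
\le2^p\|DU\|^2_{L^2(\R^n\times I)}\int_{|h|<\operatorname{diam}\Omega}\frac{dh}{|h|^{n+\sigma p-2}},
\]
and the last integral is finite because $\sigma p<2$.
\end{proof}

\section{The time derivative: proof of Theorem \ref{thm:time}}\label{sec:time}

This deduction is the one given in \cite[Section 6]{Amb}; we include it for
completeness.

\begin{proof}[Proof of Theorem \ref{thm:time}]
Since $|Du|^{p-2}Du=|V(Du)|^{\frac{p-2}p}V(Du)$, the chain rule gives
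\[
\big|D\big(|Du|^{p-2}Du\big)\big|\le C\,|Du|^{\frac{p-2}2}|D[V(Du)]| .
\]
As $\frac1{p'}=\frac{p-2}{2p}+\frac12$, H\"older's inequality and \eqref{eq:main}
bound the $L^{p'}(Q_{R/2})$ norm of the right-hand side by
$C\|Du\|_{L^p(Q_R)}^{(p-2)/2}\mathcal E^{1/2}$. The claim now follows from
$\partial_tu=\dv(|Du|^{p-2}Du)+f$.
\end{proof}

\end{document}
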